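# Optimal strategies for the finite-dimensional Witsenhausen counterexample: a lattice in two dimensions, but not in three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover, Park and Sahai showed that lattice-based and linear strategies attain within a constant factor of the optimal cost of the $m$-dimensional Witsenhausen counterexample. They conjectured that a strategy resembling dirty-paper coding is exactly optimal. We study this conjecture for small control weight $k$ and large initial variance $\sigma^2$. In every dimension, optimal controllers are shown to be vector quantizers with slightly sloped cells, and a packing problem determines the optimal cost up to a factor $1+o(1)$. In two dimensions we obtain an exact solution. For every sufficiently small fixed $k$, a strategy on the hexagonal lattice attains the limit of the optimal cost as $\sigma\to\infty$, and all optimal controllers converge to it locally, up to rigid motions. In three dimensions no lattice strategy is optimal in this limit: the hexagonal close packing does strictly better.

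## I. Introduction

Witsenhausen [1] showed that a two-stage LQG problem can have a nonlinear optimal strategy when the second controller does not know what the first has seen. Mitter and Sahai [2] found that quantization can beat linear control by an unbounded factor. The numerical solutions of Lee, Lau and Ho [3] are staircases with gently rising steps.

One line of research examines the scalar problem in detail. Wu and Verdú [4] recast it as optimal transport and proved that the optimal controller has an analytic left inverse. Ajorlou and Jadbabaie [5] constructed locally optimal staircases. Recently, Lu and Li [6] found the region where linear control is optimal, and Etesami and Touri [7] showed that outside it the optimal controller has no closed form. Quartz, Shevchenko, De Sterck and Liu [8] certified the cost at $k=0.2$, $\sigma=5$ to within $0.01\%$.

A second line treats the vector problem as one of implicit communication. At infinite length, dirty-paper coding (DPC) is within a factor $1.3$ of optimal [9]. At finite length $m$, Grover, Park and Sahai [10] proved a factor $100\xi^2$, where $\xi$ is the packing-covering ratio of the lattice used. For the hexagonal lattice they found the factor $14.75$ numerically. They closed by conjecturing that a DPC-like strategy is optimal at finite lengths, and suggested implementing it over lattices. To our knowledge, no nonlinear strategy has been proved optimal in any finite dimension $m\ge2$, even asymptotically.

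This paper addresses the conjecture in the regime of small $k$ and large $\sigma$ that motivated [10]. Section II states the problem, and Section III constructs the hexagonal strategy. Section IV treats all dimensions: it replaces the constant factor by $1+o(1)$ and shows that optimal controllers have the DPC form. Section V contains the main result, the exact optimality of the hexagonal strategy. Section VI shows that lattices fail in three dimensions.

For example, in two dimensions the optimal cost at large $\sigma$ is
$$k^2\left[\frac{10}{9}\ln\frac1k+\frac5{18}\ln\Big(\frac{1458\pi}{25}\ln\frac1k\Big)+\frac59+o(1)\right].$$
To leading order, this is five sixths of the cost of treating the two coordinates separately. In eight dimensions, quantization to $E_8$ is asymptotically within $0.4\%$ of optimal.

The main result is a crystallization theorem. Its plan, which plays local rigidity against a small long-range interaction, follows Theil [11]. The closest model we know is that of Bourne, Peletier and Theil [12], who obtain the hexagonal lattice from a transport cost plus a penalty on atomic measures. Here the competitors are arbitrary measurable strategies, and the estimation cost couples all of their values nonlinearly. Our geometric input is Rogers' dissection [13].

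## II. Notation and problem statement

The initial state is $X_0\sim\mathcal N(0,\sigma^2I_m)$. The first controller moves it to $X_1=u(X_0)$. The second observes $Y=X_1+Z$, with independent $Z\sim\mathcal N(0,I_m)$, and subtracts $\delta(Y)$. The cost is
$$J=\frac1m\,\mathbb E\big[k^2|X_1-X_0|^2+|X_1-\delta(Y)|^2\big].$$
Its minimum $J_{\min}(m,k,\sigma)$ over measurable pairs $(u,\delta)$ is attained [14].

Put $d_0=4\sqrt{\ln(1/k)}$, so that $e^{-d_0^2/8}=k^2$. Throughout, $k$ is sufficiently small, and $o(1)$ refers to $k\to0$. Positive constants $c,C$ depend only on $m$, while $C_k$ may also depend on $k$. We write $\tilde O(k^a)$ for a quantity uniformly bounded by $k^{a-o(1)}$. In particular, $e^{Cd_0}=\tilde O(1)$.

Let $\varphi$ be the standard Gaussian density. The *risk* of $\delta$ is $\psi(v)=\mathbb E|v-\delta(v+Z)|^2$. For a finite measure $\mu$, let $p_\mu=\mu*\varphi$, let $\delta_\mu$ be the posterior mean, and let $M(\mu)=\min_\delta\int\psi\,d\mu$. Then
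$$\int\psi\,d\mu=M(\mu)+\int|\delta-\delta_\mu|^2p_\mu .\tag{1}$$
If $\mu=\sum\mu_i$, with densities $p_i$ and posterior means $\delta_i$, the law of total variance gives
$$M(\mu)=\sum_iM(\mu_i)+\sum_{i<j}t_{ij},\qquad t_{ij}=\int|\delta_i-\delta_j|^2\,\frac{p_ip_j}{p_\mu}.\tag{2}$$
For two atoms of masses $w,w'$ at distance $\ell$, the value of $M$ is
$$P(\ell,w,w')=\ell\sqrt{ww'}\,e^{-\ell^2/8}\int_{\mathbb R}\varphi\Big(\frac{2t-\ln(w/w')}{\ell}\Big)\frac{dt}{\cosh t}.\tag{3}$$
The integral tends to $\sqrt{\pi/2}$ as $\ell\to\infty$.

We need two facts about the risk. Tradeoffs like the first are central to the scalar bounds of [8].

**Lemma 1.** *For any $\delta$, two points with $\psi\le k^2d_0^3$ are at distance at most $kd_0^2$ or at least $d_0-\frac12$.*

*Proof.* Let $|v-v'|=\ell$. Since $|v-\delta|^2+|v'-\delta|^2\ge\ell^2/2$, integrating against the smaller of the two densities gives $\psi(v)+\psi(v')\ge\ell^2\Pr(Z_1>\ell/2)$. This exceeds $2k^2d_0^3$ in the excluded range. ∎

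The set $\{\psi\le k^2d_0^3\}$ therefore splits into small, well-separated *clusters*.

**Lemma 2.** *Suppose $\psi(v_0)\le k^2d_0^3$ and $|\delta(y)-v_0|\le C(d_0+|y-v_0|)$ for all $y$. Then $\psi$ is real analytic. On $B(v_0,2)$, the function $\psi(v)-|v-v_0|^2$ and its derivatives up to order four are $\tilde O(k)$.*

*Proof.* Take $v_0=0$. Then
$$\psi(v)-|v|^2=\mathbb E\big[(|\delta(Z)|^2-2\langle v,\delta(Z)\rangle)\,e^{\langle v,Z\rangle-|v|^2/2}\big].$$
Differentiate and apply Hölder's inequality, using $\|\delta(Z)\|_2=\tilde O(k)$ and $\|\delta(Z)\|_4\le Cd_0$. ∎

## III. Lattice-based strategies with sloped cells

**Definition 1 (Lattice strategy).** A pair $(u,\delta)$ is a *lattice strategy* if both maps commute with the translations of a full-rank lattice $\Lambda$, and $u$ takes values within distance $1$ of a fixed translate of $\Lambda$.

The cells and the action within a cell are unrestricted. For any periodic pair, $mJ$ converges as $\sigma\to\infty$ to the *mean cost*, which is the average of $k^2|x-u(x)|^2+\psi(u(x))$ over a period.

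**Definition 2 (Configuration).** A *configuration* consists of *sites* $z_i$ with distances $\ell_{ij}\ge d_0-1$, and of *shapes* $\nu_i$. Each shape is a positive measure on $\{|\zeta|\le10^3d_0\}$ with mean zero and mass $w_i\le Cd_0^m$. Its image under $\zeta\mapsto z_i+k^2\zeta$ is denoted by $\mu_i$.

Fix $d$ with $|d-d_0|\le1$, and let $\rho_n=d\sqrt{n+1/2}$. Distinct sites are *neighbors*, written $i\sim j$, if $\ell_{ij}\le\rho_1$. By (2),
$$M\Big(\sum_i\mu_i\Big)=\sum_ik^4\!\int|\zeta|^2d\nu_i+\sum_{\{i\sim j\}}P(\ell_{ij},w_i,w_j)+\sum_ir_i,\tag{4}$$
where
$$r_i=M(\mu_i)-k^4\!\int|\zeta|^2d\nu_i+\frac12\sum_{j\ne i}t_{ij}-\frac12\sum_{j\sim i}P(\ell_{ij},w_i,w_j).$$
The same identity holds per site for periodic configurations.

Let $r_i[n]$ be $r_i$ computed after deleting all sites farther than $\rho_n$ from $z_i$. Set $r_i[0]=0$ and $r_i^n=r_i[n]-r_i[n-1]$. We measure perturbations of a shape in the norm
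$$\|\nu\|=|\nu(1)|+k\sup\{\nu(f):f(0)=0,\ \operatorname{Lip}f\le1\}.$$

**Lemma 3.** *We have $|r_i^n|\le k^{2+n/4}$. If the masses involved are at least $1$, the same bound holds for first and second partial derivatives with respect to the sites, rotations of the shapes, and mean-zero perturbations of the shapes. The sets of sites entering $r_i^n$ are frozen when differentiating, and the bounds persist if distances change by factors $1+o(1)$.*

*Proof.* See Appendix A. ∎

Now let $m=2$. Let $\Lambda_\ell$ be the hexagonal lattice of spacing $\ell$, with Voronoi cell $H_\ell$ of area $w_\ell$. Put
$$d_1^2=16\ln\frac1k+4\ln\Big(\frac{1458\pi}{25}\ln\frac1k\Big).$$
Consider the strategies $u(x)=\lambda+k^2\zeta(x-\lambda)$ on $\lambda+H_\ell$, decoded by the periodic posterior mean. We require that $|\ell^2-d_1^2|\le1$, that $|\zeta|\le10^3d_0$, and that $\zeta$ commutes with the twelve symmetries of $H_\ell$.

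**Theorem 1 (The hexagonal strategy).** *The least mean cost $e_*$ in this class is attained by a strategy $u_*$ whose spacing $d$ satisfies $d^2=d_1^2+o(1)$, and*
$$e_*=\tfrac5{36}k^2\big(d_1^2+8+o(1)\big).$$
*If $\psi_*$ is the risk of its decoder, its cell map is the restriction to $H_d$ of*
$$\zeta_*(x)=k^{-2}\operatorname*{arg\,min}_{|v|\le1}\big(k^2|x-v|^2+\psi_*(v)\big).$$
*For $|x|\le201d_0$, this map is real analytic and equals $x+\tilde O(k)$.*

*Proof.* First allow symmetric randomized maps $\zeta$. A minimizer then exists by weak compactness. By (3), (4) and Lemma 3, every strategy in the class with $\ell^2=d_1^2+t$ has mean cost
$$\tfrac5{36}k^2\ell^2+3P(\ell,1,1)+O(k^{2.2})=\tfrac5{36}k^2\big(d_1^2+t+8e^{-t/8}+o(1)\big).$$
Hence $t=o(1)$ at a minimizer.

The average risk is $O(k^2)$, and periodicity gives $|\delta(y)-y|\le Cd_0$. So Lemma 2 applies at a point within $\tilde O(k^2)$ of the origin. By symmetry, $\nabla\psi_*(0)=0$. The minimization defining $\zeta_*$ is therefore strictly convex, with a unique symmetric solution of the stated form. Any other $\zeta$ could be improved by replacing it with $\zeta_*$ and keeping the decoder. ∎

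In the plane, $d$ will always be this spacing. Write $w_*=w_d$ and $P_*=P(d,w_*,w_*)\asymp k^2d^2$, and let $\nu_*$ be the shape of $u_*$. Define $g$ by
$$\min_{|v|\le1}\big(k^2|x-v|^2+\psi_*(v)\big)=\psi_*(0)+k^2|x|^2+g(x).\tag{5}$$
Since $\nabla g=-2k^4\zeta_*$, the function $g$ and its first three derivatives are $\tilde O(k^4)$ for $|x|\le201d_0$.

## IV. Lower bounds on the cost

Let $\mathcal D_m(\sigma,\ell)$ be the infimum of $\mathbb E\operatorname{dist}(X_0,\mathcal C)^2$ over $\ell$-separated sets $\mathcal C\subset\mathbb R^m$.

**Theorem 2.** *For every $m$, uniformly in $\sigma\ge1$,*
$$mJ_{\min}(m,k,\sigma)=(1+o(1))\,k^2\,\mathcal D_m(\sigma,d_0).$$

*Proof.* For $\sigma,\ell\ge1$ we have $\mathcal D_m\ge c$. Dilating $\mathcal C$ and comparing Gaussian densities gives $\mathcal D_m(\sigma,t\ell)\le t^{m+2}\mathcal D_m(\sigma,\ell)$ for $t\ge1$.

For the upper bound, quantize to a nearly optimal $td_0$-separated set with fixed $t>1$, and decode to the nearest point. The second-stage cost is at most $4\mathbb E[|Z|^2;|Z|\ge td_0/2]=o(k^2)$. Then let $t\downarrow1$.

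For the lower bound, take any decoder. Choose one point from each cluster, and extend these points to a maximal $(d_0-\frac12)$-separated set $\mathcal C$. Then $\operatorname{dist}(x,\mathcal C)\le d_0$ for all $x$. Whether or not $v$ lies in a cluster,
$$k^2|x-v|^2+\psi(v)\ge k^2\big(\operatorname{dist}(x,\mathcal C)-kd_0^2\big)_+^2 .$$
Take expectations and use the dilation inequality. ∎

For a lattice $\Lambda$, let $q(\Lambda)$ be the mean squared distance to $\Lambda$ divided by its squared minimum distance. Put
$$b_m=\frac{m+3-2\sum_{j=1}^{m+2}1/j}{2(m+1)}.$$

**Corollary 1.** *If $k\to0$ and $\sigma/d_0\to\infty$, then for every lattice $\Lambda\subset\mathbb R^m$,*
$$b_m-o(1)\le\frac{mJ_{\min}}{16k^2\ln(1/k)}\le q(\Lambda)+o(1).$$

*Proof.* The upper bound follows from Theorem 2. For the lower bound we use Rogers' dissection [13, Ch. 7]. A bounded Voronoi cell of an $\ell$-separated set, centered at $0$, splits into simplices $\operatorname{conv}(0,a_1,\dots,a_m)$. Here $a_i$ is the point nearest to $0$ on a face of codimension $i$, and
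$$\langle a_i,a_j\rangle\ge\frac{\ell^2i}{2(i+1)}\qquad(i\le j).$$
The mean of $|x|^2$ on such a simplex is
$$\frac{2\sum_{i\le j}\langle a_i,a_j\rangle}{(m+1)(m+2)}\ge b_m\ell^2 .\tag{6}$$
We may take $\mathcal C$ maximal, so that its cells have radius at most $d_0$. Outside a set of vanishing probability, the Gaussian density is then asymptotically constant on each cell. ∎

The simplex constant $b_m$ also underlies a conjectured quantization bound of Conway and Sloane. Their values of $q(\Lambda)$ [15, Ch. 21] give the following ratios.

| $m$ | lattice | $q(\Lambda)$ | $q(\Lambda)/b_m$ |
|---|---|---|---|
| 1 | $\mathbb Z$ | $1/12$ | $1$ |
| 2 | hexagonal | $5/36$ | $1$ |
| 3 | face-centered cubic (fcc) | $3/16$ | $<1.047$ |
| 4 | $D_4$ | $13/60$ | $<1.032$ |
| 8 | $E_8$ | $929/3240$ | $<1.004$ |

For $m=2$, equality in (6) throughout a cell forces every edge to lie at distance $\ell/2$ and every vertex at distance $\ell/\sqrt3$. The cell is then a regular hexagon.

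**Theorem 3 (Optimal controllers have the DPC form).** *Fix $m$, a sufficiently small $k$, and $R>0$. For all large $\sigma$, every optimal $u$ has the following form almost everywhere on $B(0,R\sigma)$. There are $(d_0-\frac12)$-separated points $v_i$ and a partition into cells $A_i\subset B(v_i,200d_0+1)$. On $A_i$, the controller is the restriction of a real analytic map, and*
$$u(x)=v_i+k^2(x-v_i)+\tilde O(k^3).$$

*Proof.* At an optimum, $\delta$ is the posterior mean, and $u(x)$ almost everywhere attains
$$k^2h(x)^2:=\min_v\big(k^2|x-v|^2+\psi(v)\big).$$
The following lemma excludes large holes in the range of $u$.

**Lemma 4.** *For large $\sigma$ and $|x|\le R\sigma$, we have $h(x)\le200d_0$ and $|\delta(y)-x|\le C(d_0+|y-x|)$ for all $y$.*

*Proof.* See Appendix B. ∎

Thus $u(x)$ lies in a cluster within $200d_0$ of $x$, and Lemma 2 applies to that cluster. Let $v_i$ be the unique minimizer of $\psi$ near it. The first-order condition is
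$$x=u(x)+\nabla\psi(u(x))/(2k^2).$$
Near $v_i$, the right side is an analytic function of $u(x)$ that fixes $v_i$ and has derivative $k^{-2}(I+\tilde O(k))$. Inverting it proves the theorem. ∎

## V. The hexagonal strategy attains the optimal cost in two dimensions

**Theorem 4 (Exact optimality).** *There is $k_0>0$ such that, for every fixed $0<k<k_0$,*
$$\lim_{\sigma\to\infty}J_{\min}(2,k,\sigma)=e_*/2 .$$
*Moreover, let $u_\sigma$ be any optimal first controllers. For every $\rho>0$,*
$$\inf_T\int_{B(X_0,\rho)}\big|u_\sigma-T\circ u_*\circ T^{-1}\big|^2\longrightarrow0$$
*in probability as $\sigma\to\infty$, where $T$ ranges over rigid motions of the plane.*

*Proof.* The strategy $u_*$ gives the upper bound. For the converse, take a square $S\subset B(0,R\sigma)$ of side $L\ge1$, and restrict an optimal $u$ and its cells to $S$. Let $z_i$ be the Lebesgue average of $u$ on $A_i$, and write $u=z_i+k^2\zeta$ there. Let $\nu_i$ be the image under $\zeta$ of Lebesgue measure on $A_i$. By Theorem 3 these data form a configuration, and $A_i\subset B(z_i,201d_0)$.

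Define
$$\mathcal E=k^2\int_S|x-u|^2+M\Big(\sum_i\mu_i\Big).$$
We will prove that
$$\mathcal E\ge e_*L^2+ck^2\sum_iD_i-C_kL,\tag{7}$$
where $D_i$ measures the local departure from $u_*$.

*Step 1: The defects.* Let $V_i$ be the Voronoi cell of $z_i$ in $S$, and let $a_i=|A_i\triangle V_i|$. A site is *interior* if $B(z_i,10^3d_0)\subset S$. All but $O(L)$ sites are interior.

An interior site is *regular* if it has exactly six neighbors and $\tau_i\le\eta d$. Here $\tau_i$ is the largest displacement of these neighbors from the best-fitting regular hexagon of radius $d$ centered at $z_i$. The small absolute constant $\eta$ is fixed in Appendix D. For a regular site, $V_i$ is the hexagon cut out by the six neighbors.

A *flag* $\omega=(i,j)$ consists of a regular site and one of its neighbors. Let $R_\omega$ be the rotation taking the first lattice direction to the direction of $z_j-z_i$, and put
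$$x_\omega=R_\omega^{-1}(x-z_i),\qquad \zeta_\omega=R_\omega^{-1}\zeta(x).$$
Let $\operatorname{av}$ denote the average over the six flags at a site. At an irregular site, use the identity rotation instead. Set
$$g_i(x)=\operatorname{av}g(x_\omega),\qquad \Theta_i=\int_{A_i}\operatorname{av}|\zeta_\omega-\zeta_*(x_\omega)|^2 .$$
Finally, let $D_i=\min(1,\tau_i^2+a_i^2+k^2\Theta_i)$ at regular sites, and $D_i=1$ at all others.

*Step 2: Using $\psi_*$ as a dual potential.* By (5) and the strong convexity of $\psi_*$, on $A_i$ we have
$$k^2|x-u|^2+\psi_*(k^2\zeta_\omega)\ge\psi_*(0)+k^2|x-z_i|^2+g(x_\omega)+\tfrac12k^4|\zeta_\omega-\zeta_*(x_\omega)|^2 .$$
Define
$$f_i=r_i+\int_{A_i}\big(k^4|\zeta|^2-\operatorname{av}\psi_*(k^2\zeta_\omega)+\psi_*(0)\big)+\int_{V_i}g_i .$$
On $V_j$, let $\Delta_{ij}=|x-z_i|^2-|x-z_j|^2\ge0$. Averaging over flags, integrating and using (4) gives
$$\begin{aligned}\mathcal E\ge{}&k^2\sum_i\int_{V_i}|x-z_i|^2+\sum_{\{i\sim j\}}P(\ell_{ij},w_i,w_j)+\sum_if_i\\&+\frac{k^4}2\sum_i\Theta_i+\sum_{i\ne j}\int_{A_i\cap V_j}(k^2\Delta_{ij}+g_i-g_j).\end{aligned}\tag{8}$$

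We claim that the last sum is at least
$$c_0k^2\sum_ia_i^2-\tilde O(k^4)\sum_iD_i\tag{9}$$
for an absolute $c_0>0$. Each site occurs in boundedly many nonzero terms. The set $A_i\cap V_j$ has diameter $O(d)$, and $\Delta_{ij}$ equals $2\ell_{ij}$ times the distance to the bisector. Hence $\int_{A_i\cap V_j}\Delta_{ij}\ge c|A_i\cap V_j|^2$.

It remains to bound $g_i-g_j$. There are three cases.

- If either site is irregular, use $|g_i-g_j|=\tilde O(k^4)$.
- If the sites are regular but not neighbors, then $\Delta_{ij}\ge cd^2$ on $V_j$, and the same bound suffices.
- If they are regular neighbors, the mirror symmetry of $g$ shows that $g(x_{(i,j)})$ and $g(x_{(j,i)})$ agree on the bisector. Thus $|g_i-g_j|\le\tilde O(k^4)(\Delta_{ij}+\sqrt{D_i}+\sqrt{D_j})$.

Since $|A_i\cap V_j|\le\tilde O(1)\min(\sqrt{D_i},\sqrt{D_j})$, the claim follows.

*Step 3: The many-body terms.* The $f_i$ are small, but for an exact result their first-order variation must be kept. Let $F(\ell,\nu)$ be the value of $f_i$ on $\Lambda_\ell$ when every site has shape $\nu$ and mass $w=\nu(1)$. If $\bar M$ is the estimation cost per site, then
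$$F(\ell,\nu)=\bar M(\ell,\nu)-3P(\ell,w,w)-\int\big(\psi_*(k^2\zeta)-\psi_*(0)\big)d\nu+\int_{H_\ell}g .$$
By (1), $\bar M(d,\nu)$ agrees with $\int\psi_*(k^2\zeta)\,d\nu$ to first order at $\nu_*$. Therefore the derivative of $F$ in $\nu$ at $(d,\nu_*)$ sees only the change in mass, with coefficient
$$b=\psi_*(0)-3P_*/w_* .$$
Let $F_*=F(d,\nu_*)$ and $\alpha=\partial_\ell F(d,\nu_*)$. At a regular site, let $\bar\ell_i$ be the mean distance to the neighbors, and put
$$\hat f_i=F_*+\alpha(\bar\ell_i-d)+b(w_i-w_*).$$
At other sites put $\hat f_i=0$.

**Lemma 5.** *We have $|F_*|,|\alpha|,|b|\le k^{2.2}$ and $\big|\sum_i(f_i-\hat f_i)\big|\le k^{2.2}\sum_iD_i$.*

*Proof.* See Appendix C. ∎

*Step 4: The leading terms.* Define
$$K_i=\int_{V_i}\big(k^2|x-z_i|^2-e_*+\psi_*(0)\big),$$
$$E_i=K_i-\psi_*(0)w_i+\frac12\sum_{j\sim i}P(\ell_{ij},w_i,w_j)+\hat f_i .$$
Let $K(\ell)$ be the value of $K_i$ for the cell $H_\ell$, and let $P_\ell=\partial_\ell P(d,w_*,w_*)$.

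For $\ell$ near $d$, the strategy that uses $\zeta_*$ on $H_\ell$ belongs to the class of Theorem 1. Its shape $\nu_\ell$ satisfies $\|\nu_\ell-\nu_*\|\le C_k|\ell-d|$. By (5), its cost per site minus $e_*w_\ell$ is
$$K(\ell)-\psi_*(0)w_\ell+3P(\ell,w_\ell,w_\ell)+F(\ell,\nu_\ell).$$
This expression is nonnegative and vanishes at $\ell=d$. Using the formula for $b$, we obtain
$$K(d)-\psi_*(0)w_*+3P_*+F_*=0,\qquad K'(d)+3P_\ell+\alpha=0.\tag{10}$$
These identities cancel the constant and linear terms of $\sum E_i$ exactly. The next lemma shows that what remains is coercive.

**Lemma 6.** *With $\tau_i=1$ at irregular sites,*
$$\sum_iE_i+c_0k^2\sum_ia_i^2\ge ck^2\sum_i\min(1,\tau_i^2+a_i^2)-C_kL .$$

*Proof.* See Appendix D. ∎

Since $\sum|V_i|=\sum w_i=L^2$, combining (8), (9) and Lemmas 5 and 6 gives
$$\mathcal E-e_*L^2\ge\big(ck^2-k^{2.2}-\tilde O(k^4)\big)\sum_iD_i-C_kL .$$
This proves (7) for small $k$.

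*Step 5: The Gaussian state.* Tile the plane by squares of side $L$. Initial states in a square $S\subset B(0,R\sigma)$ contribute at least $\mathcal E$ times the minimum of the Gaussian density on $S$ to $2J_{\min}$. Sum (7) with these weights and let $\sigma\to\infty$. This gives
$$\liminf 2J_{\min}\ge(e_*-C_k/L)\Pr(|Z|\le R).$$
Letting $R,L\to\infty$ proves the first assertion.

Since the upper bound is $e_*$, the weighted sum of the $D_i$ also vanishes in this iterated limit. So, with probability tending to one, $X_0$ is far from the boundary of its square, and all sites within any fixed distance have arbitrarily small defect. By the charts of Appendix C, those sites are then close to a rigid image of $\Lambda_d$. The terms $a_i^2$ and $k^2\Theta_i$ in $D_i$ make the cells and the maps close to those of $u_*$. This proves the second assertion. ∎

## VI. Lattice strategies do not attain the optimal cost in three dimensions

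**Theorem 5.** *For $m=3$ and sufficiently small $k$, the mean cost $e$ of every lattice strategy satisfies*
$$e\ge3\limsup_{\sigma\to\infty}J_{\min}(3,k,\sigma)+ck^8\ln^3(1/k).$$

*Remark.* The fcc lattice and the hexagonal close packing (hcp) tie at all larger orders. The tie is broken by a cubic term in the risk, which vanishes for a lattice by central symmetry.

*Proof.* Write $P(\ell)=P(\ell,1,1)$, and let $\ell_*$ minimize $j(\ell)=k^2\ell^2/32+P(\ell)$ over $\ell\ge d_0-1$. By (3), $\ell_*=d_0+o(1)$ and $e^{-\ell_*^2/8}\asymp k^2/d_0$. Pure fcc quantization has mean cost $6j(\ell_*)+O(k^{2.2})$. We may therefore assume that $e\le6j(\ell_*)+k^{2.1}$ and that $\delta$ is the posterior mean.

*Step 1: The lattice is nearly fcc.* Let $Q$ be the mean squared distance to $\Lambda$. Near fcc, a lattice is parametrized up to isometry by the lengths $\ell_1,\dots,\ell_6$ of its six pairs of short vectors. Let $\ell$ be their mean, and let $\varepsilon=\max|\ell_a-\ell|$. Then
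$$Q=\frac1{32}\sum_a\ell_a^2+O(\varepsilon^2).\tag{11}$$
Indeed, integrating over the fixed fcc cell in lattice coordinates gives the first term, by cubic symmetry. Passing to the true cell changes the integrand by $O(\ell\varepsilon)$ on a set of relative volume $O(\varepsilon/\ell)$.

As an average of minima of linear functions, $Q$ is concave in the Gram matrix. The Gram matrices of minimum distance at least $1$ form the Ryshkov polyhedron. Its vertices are the perfect forms, all of which are fcc in three dimensions [16]. Bounding $Q$ bounds the covering radius, so a minimizer exists by Mahler compactness. By concavity, $Q$ is constant on the smallest face containing it, and that face has a vertex. By (11), each vertex is a strict local minimum. Thus fcc is the only minimizer.

Some value $v_0$ of $u$ has $\psi(v_0)\le e$. Applying Lemma 1 to $v_0+\Lambda$, including multiples of any short vector, shows that $\Lambda$ has minimum distance at least $d_0-\frac12$. Also $e\ge k^2(\sqrt Q-1)_+^2$, so $Q\le(\frac3{16}+o(1))d_0^2$. Hence $\Lambda/d_0$ tends to fcc up to isometry.

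*Step 2: Expanding the cost.* Replace $u$ by its best response with values in $v_0+\Lambda+\overline B(0,2)$, and then replace $\delta$ by the new posterior mean. Neither step raises the cost. By Lemma 2, after a translation $u$ maps a fundamental domain $A\subset B(0,Cd_0)$ into $B(0,Ck^2d_0)$, with mean zero.

Let $\delta^0,\psi^0$ be the decoder and risk for equal atoms on $\Lambda$. Its posterior probabilities satisfy $\pi_\lambda(y)\varphi(y)\le\min(\varphi(y),\varphi(y-\lambda))$. The formula in Lemma 2 then shows that the derivatives of $\psi^0(v)-|v|^2$, in $v$ and in the $\ell_a$, are $\tilde O(k^2)$. Since $\psi^0$ is even, for $|v|\le Ck^2d_0$ we have
$$\psi^0(v)=m_0+\langle v,\Gamma v\rangle+\tilde O(k^{10}),\qquad \Gamma=I+\tilde O(k^2).$$

The mean of $|\delta-\delta^0|^2p$ is $O(k^8d_0^4)$. To see this, use that each cluster has mean zero. Its own posterior mean is then within $Ck^4d_0^2e^{|y-\lambda|}$ of $\lambda$, which contributes $O(k^8d_0^4)$. Its density differs from that of an atom by a factor $1+\tilde O(k^4)e^{|y-\lambda|}$. This affects $\delta$ only through pairs of distinct clusters, whose overlap is $\tilde O(k^2)$, and so contributes $\tilde O(k^{10})$.

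By (1),
$$e\ge m_0+\frac1{|A|}\int_A\big(k^2|x|^2-k^4\langle x,(k^2I+\Gamma)^{-1}x\rangle\big)dx-O(k^8d_0^4).\tag{12}$$

*Step 3: Removing the strain.* By Lemma 3, $m_0=\sum_aP(\ell_a)+r$, where $r$ and its first two derivatives are $O(k^{2.2})$. The mean of $|x|^2$ on $A$ is at least $Q$. So (11) and (12) give
$$e\ge\sum_aj(\ell_a)-Ck^2\varepsilon^2-O(k^{2.2}).$$
By (3), $j(\ell_*+t)-j(\ell_*)\ge ck^2\min(d_0^2t^2,d_0|t|)$. It follows that $|\ell_a-\ell_*|\le1/d_0$ for all $a$. In this range $P''\ge ck^2d_0^2$.

At equal lengths, symmetry makes $\nabla r$ parallel to $(1,\dots,1)$ and $\Gamma$ equal to a scalar $a=a(\ell)$. Consequently
$$m_0\ge m_0^{\rm fcc}(\ell)+ck^2d_0^2\varepsilon^2,\qquad \Gamma=aI+\tilde O(k^2)\varepsilon .$$
Now (12) yields
$$e\ge E(\ell)+ck^2d_0^2\varepsilon^2-\tilde O(k^6)\varepsilon-O(k^8d_0^4)\ge E(\ell)-O(k^8d_0^4),$$
where
$$E(\ell)=m_0^{\rm fcc}(\ell)+\frac3{16}\,\ell^2\,\frac{k^2a}{k^2+a}.$$

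*Step 4: The competitor.* Take hcp with the same spacing $\ell$, and let $\beta=k^2/(k^2+a)$. Use $u(x)=z+\beta(x-z)$ on the Voronoi cell of each site $z$, with the decoder for equal atoms. All sites are equivalent, and the risk has zero gradient at a site by symmetry. The cell consists of two halves congruent to halves of the fcc cell, so its mean of $|x|^2$ is also $3\ell^2/16$.

**Lemma 7.** *The hcp and fcc values of $m_0$ differ by $O(k^8d_0)$, and those of $\Gamma$ differ by $\tilde O(k^{16/3})$. The mean of $\nabla^3\psi^0(0)[x,x,x]$ over the hcp cell is at most $-ck^2d_0^6$.*

*Proof.* See Appendix E. ∎

Expand $\psi^0(\beta x)$ to third order, with remainder $\tilde O(k^{10})$. Since $\beta\sim k^2$, the competitor has mean cost at most $E(\ell)-ck^8d_0^6$. Comparison with Step 3 proves the theorem. ∎

## VII. Discussions and conclusions

For cheap control and a widely spread initial state, the conjecture of [10] holds in its qualitative form in every dimension: optimal controllers quantize and then add a small slope. Whether the codebook should be a lattice depends on the dimension. The answer is yes for $m=2$ and no for $m=3$. The relevant figure of merit for a lattice is $q(\Lambda)$, rather than its packing-covering ratio.

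The results have limits. The threshold $k_0$ produced by the proofs is far too small for numerical use, and Theorems 4 and 5 concern the limit $\sigma\to\infty$. The gap in Theorem 5 is tiny, and we do not claim that hcp is optimal. The most attractive open case is $m=8$, where the two bounds of Corollary 1 differ by less than $0.4\%$.

## Appendix A. Proof of Lemma 3

Write $\varphi_l=\varphi(y-z_l)$. Call a function *tame* if it and its first two derivatives in the variables of the lemma are bounded by $(nd)^Ce^{C\rho_n+C|y-z_i|}$. For a site within $\rho_n$ of $z_i$,
$$p_l=w_l\varphi_lm_l,\qquad m_l=\frac1{w_l}\int e^{k^2\langle y-z_l,\zeta\rangle-k^4|\zeta|^2/2}\,d\nu_l .$$
The exponential equals $1$ at $\zeta=0$, and each derivative in $\zeta$ carries a factor $k^2$. By the choice of norm, $k^{-1}\ln m_l$ and $k^{-1}(\delta_l-z_l)$ are tame.

The first and second derivatives of any sum of the $p_l$ are bounded by that sum times a factor of the same size. So differentiating the quotients below costs only such factors. The bounds without derivatives need no lower bound on the masses.

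Bounding a minimum by a geometric mean gives
$$\int e^{C|y-z_i|}\min(\varphi_i,\varphi_l)\le Ce^{C\ell_{il}-\ell_{il}^2/8}.\tag{13}$$
For three sites within distance $O(d)$, the corresponding bound is
$$\tilde O(1)\,e^{-(\ell_{ij}^2+\ell_{il}^2+\ell_{jl}^2)/18}=\tilde O(k^{8/3}).\tag{14}$$

Let $p[n]$ be the sum of the $p_l$ over sites within $\rho_n$ of $z_i$. For $n\ge2$, the increment $r_i^n$ is a sum of polynomially many integrals of
$$|\delta_i-\delta_l|^2\frac{p_ip_l}{p[n]}\qquad\text{or}\qquad|\delta_i-\delta_j|^2\frac{p_ip_jp_l}{p[n-1]\,p[n]},$$
where $\ell_{ij}\le\rho_{n-1}<\ell_{il}\le\rho_n$. Both quotients are at most $\min(p_i,p_l)$. By (13), the total is at most $k^{(2n-1)(1-o(1))}\le k^{2+n/4}$.

For $n=1$ there are three contributions.

1. Replacing the denominator $p[1]$ in $t_{ij}$ by $p_i+p_j$ produces terms bounded by $\min(p_i,p_j,p_l)$, up to tame factors. They are $\tilde O(k^{8/3})$ by (14).
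2. Collapsing the two clusters to atoms then gives $P$. The change is $\tilde O(k^3)$, by (13) and the bounds on $\ln m_l$ and $\delta_l-z_l$.
3. By (1), the self term equals $-\int|\delta_i-z_i|^2p_i$. Since the shape and its perturbations have mean zero, we may subtract $1$ from the exponential in the numerator of $\delta_i-z_i$. Hence $k^{-3}(\delta_i-z_i)$ is tame, and this term is $\tilde O(k^6)$.

All of these estimates tolerate factors $1+o(1)$ in the distances. ∎

## Appendix B. Proof of Lemma 4

The function $h$ is the distance from $(x,0)$ to the graph of $\sqrt\psi/k$, so it is $1$-Lipschitz. Also $k^2\mathbb Eh(X_0)^2=mJ_{\min}\le m$. For fixed $k$ and $R$, these facts imply that $h=o(\sigma)$ uniformly on $B(0,(R+2)\sigma)$ as $\sigma\to\infty$.

Let $f$ be the density of $X_0$, and let $\mu$ be the law of $X_1$. Suppose that $|x_0|\le(R+1)\sigma$, that $1\le h_0=o(\sigma)$, and that
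$$h(x)\le h_0+|x-x_0|/100\quad\text{on }B(x_0,\sigma/2).\tag{15}$$
Outside this ball, the Lipschitz property gives $h(x)\le|x-x_0|-\sigma/3$. Since $|u(x)-x|\le h(x)$, those states are mapped to distance at least $\sigma/3$ from $x_0$. It follows that, for large $\sigma$ and all $r$,
$$\mu(B(x_0,3h_0))\ge cf(x_0)h_0^m,\qquad \mu(B(x_0,r))\le Cf(x_0)(r+h_0)^me^r .\tag{16}$$
For $r<\sigma/3$ the second bound follows from (15). For $r\ge\sigma/3$ it follows from $f(x_0)e^r\ge1$.

Use the first bound in the denominator of the posterior mean. In the numerator, sum the second bound over shells beyond radius $C(h_0+|y-x_0|)$. The result is
$$|\delta(y)-x_0|\le C(h_0+|y-x_0|).\tag{17}$$

Now fix $|\bar x|\le R\sigma$, and let $x_0$ maximize $h(x)-|x-\bar x|/100$ on $\overline B(\bar x,\sigma)$. Then $|x_0-\bar x|=o(\sigma)$, and (15) holds with $h_0=h(x_0)\ge h(\bar x)$.

Suppose $h_0>200d_0$, and put $\rho=h_0/100$. Change $\delta$ to the constant $x_0$ on $B(x_0,\rho)$, and change $u$ to $x_0$ on $B(x_0,h_0/4)$.

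On $B(x_0,h_0/4)$, the old conditional cost is at least $k^2(3h_0/4)^2$. By (17), the new one is at most $k^2(h_0/4)^2+Ch_0^2e^{-\rho^2/4}$. Since $e^{-\rho^2/4}\le k^{16}$, the saving is at least $cf(x_0)k^2h_0^{m+2}$.

Every other state has $|u(x)-x_0|>2\rho$. Otherwise, the definition of $h(x_0)$ gives $\psi(u(x))\ge k^2(h_0^2-4\rho^2)$. With $t=|x-x_0|\ge h_0/4$, condition (15) would then give
$$(t-2\rho)^2+h_0^2-4\rho^2\le(h_0+t/100)^2,$$
which forces $t<0.07h_0$.

The loss on these other states is therefore at most
$$\int_{|v-x_0|>2\rho}|v-x_0|^2\Pr\big(|Z|\ge|v-x_0|/2\big)\,d\mu(v)\le Cf(x_0)h_0^{m+2}e^{-\rho^2/4},$$
by (16). This is less than the saving, contradicting optimality. Thus $h(\bar x)\le200d_0$.

Apply this conclusion with $R+1$ in place of $R$. Then (15) holds with $x_0=\bar x$ and $h_0=200d_0$, and (17) gives the bound on $\delta$. ∎

## Appendix C. Proof of Lemma 5

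Write $f_i=\sum_nf_i^n$, where $f_i^n=r_i^n$ for $n\ge2$, and $f_i^1$ also includes the two integrals in the definition of $f_i$. By Lemma 2 and (5), these integrals are $\tilde O(k^4)$. At a regular site the same holds for their first two derivatives in the shape and the neighbor positions. So $f_i^n$ obeys the bounds of Lemma 3 with $\epsilon_n=2k^{2+n/4}$.

Attach to each flag the data
$$\kappa_\omega=(\ell_{ij}-d,\ R_\omega^{-1}\nu_i-\nu_*).$$
The set $A_i$ differs from $z_i+R_\omega H_d$ by area at most $a_i+Cd\tau_i$. Together with Cauchy–Schwarz for $\Theta_i$, this gives
$$\|\kappa_\omega\|\le Cd^2\sqrt{D_i}.\tag{18}$$

*Charts.* Fix $n$. Call a flag *perfect* if all sites within $20\rho_n$ of it have defect at most $\theta^2$, where $\theta=cn^{-2}$ with $c$ small. The number of imperfect flags is at most $Cn^5\sum D_i$.

Flags admit two invertible moves: reversal, and turning to the next neighbor counterclockwise. In $\Lambda_d$, each flag $\mathsf e$ within $5\rho_n$ of the origin is reached from a base flag by $O(\sqrt n)$ moves inside $B(0,7\rho_n)$. Fix such a sequence of moves for each $\mathsf e$. Applying it to a perfect flag $\omega$ defines a flag $\chi_\omega(\mathsf e)$.

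Each move differs from its lattice counterpart by $O(\theta)$ in length and $O(\theta/d)$ in angle. Thus the site corresponding to a lattice point $\lambda$ lies within $Cn\theta$ of $z_i+R_\omega\lambda$. By separation, it does not depend on the sequence chosen.

No other site occurs within $2\rho_n$, because every point there is within $0.6d$ of a charted site. Squared lattice distances are integer multiples of $d^2$, so they stay away from the thresholds $\rho_n^2$. Hence $f_i^n$ involves exactly the same sites as in the lattice.

The turning angles are functions of edge lengths, by the law of cosines. Following the chosen moves therefore expresses all positions and frames as smooth functions of these lengths, with derivatives bounded by $(nd)^C$. For the shapes, use the flags parallel to the base flag. We obtain
$$f_i^n=F_n\big((\kappa_{\chi_\omega(\mathsf e)})_{\mathsf e}\big),$$
where $F_n$ is a fixed function whose arguments can be varied independently. Its first two derivatives are bounded by $(nd)^C\epsilon_n$ along the segment from $0$ to the actual data.

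When all arguments of $F_n$ coincide, they describe a periodic configuration. Thus $F=\sum_nF_n$ on this diagonal, which proves the bounds on $F_*$, $\alpha$ and $b$.

*Summation.* By Taylor's formula and (18),
$$f_i^n=F_n(0)+\sum_{\mathsf e}\mathsf L_{\mathsf e}(\kappa_{\chi_\omega(\mathsf e)})+O\Big((nd)^C\epsilon_n\sum_{\ell_{ij}\le20\rho_n}D_j\Big),$$
where the $\mathsf L_{\mathsf e}$ are linear functionals. Sum over perfect flags and divide by six.

For fixed $\mathsf e$, the map $\omega\mapsto\chi_\omega(\mathsf e)$ is injective, because the moves are invertible. For the same reason, its image contains every flag whose sites within $40\rho_n$ all have defect at most $\theta^2$. So each linear term may be summed over all flags, at a cost of $(nd)^C\epsilon_n\sum D_i$. Imperfect flags and irregular sites contribute an error of the same size. Therefore
$$\sum_if_i^n=\frac16\sum_\omega\Big(F_n(0)+\sum_{\mathsf e}\mathsf L_{\mathsf e}(\kappa_\omega)\Big)+O\Big((nd)^C\epsilon_n\sum_iD_i\Big).$$
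The functional $\sum_{\mathsf e}\mathsf L_{\mathsf e}$ is the derivative of $F_n$ along the diagonal. Summing over $n$ turns the main term into $\sum\hat f_i$. Finally, $\sum_n(nd)^C\epsilon_n=o(k^{2.2})$. ∎

## Appendix D. Proof of Lemma 6

Lemma 5 gives $\psi_*(0)=O(k^2)$, and so $e_*-\psi_*(0)=k^2(\frac5{36}d^2+O(1))$. Put $\vartheta_i=w_i/w_*-1$.

Call a site *good* if it is regular and $|\vartheta_i|\le\frac12$, and *bad* otherwise. Call it *deep* if it and all its neighbors are good. The number of sites that are not deep is at most a constant times the number of bad sites. Noninterior sites and the sites near them contribute at worst $-C_kL$.

*Sites that are not deep.* Apply (6) with separation $d_0-1\ge d-2$. Every interior site has $K_i\ge-Ck^2d^3$, and hence $E_i\ge-Ck^2d^3$.

An irregular interior site satisfies the stronger bound $K_i\ge c_\eta k^2d^4$. Otherwise, rescale by $d$ and pass to a limit as $k\to0$. The cells have bounded radius and are determined by boundedly many sites, so we obtain a cell of a $1$-separated set with equality in (6). That cell is a regular hexagon with six neighbors at distance $1$. Separation puts every other site at distance at least $\sqrt3$. This contradicts irregularity.

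A bad regular site has $a_i\ge cd^2$, because $|V_i|=w_*(1+O(\eta))$. Thus every bad interior site supplies a surplus of at least $c_\eta k^2d^4$. This pays for all errors of size $O(k^2d^3)$ within a bounded number of steps of it.

*Pair terms.* For good neighbors, put $s_{ij}=d(\ell_{ij}-d)/4$ and
$$\Pi_{ij}=P(\ell_{ij},w_i,w_j)-P_*-P_\ell(\ell_{ij}-d)-\tfrac12P_*(\vartheta_i+\vartheta_j).$$
By the homogeneity and symmetry of $P$ in the masses, this is the exact first-order Taylor remainder. We claim that
$$\Pi_{ij}\ge P_*\big[c\min(s_{ij}^2,|s_{ij}|)-C(\vartheta_i^2+\vartheta_j^2)\big].\tag{19}$$

By (3), $P/P_*$ converges in $C^2$ on compact sets to $e^{-s}\sqrt{(1+\vartheta_i)(1+\vartheta_j)}$. This proves (19) for bounded $s$. For large positive $s$, use $P\ge0$ and the linear term, which contributes $(1+o(1))P_*s$. For large negative $s$, formula (3) gives $P\ge cP_*e^{|s|/2}$.

*Deep sites.* Call the edges from a site to its neighbors *spokes*, and those between consecutive neighbors *rims*. The law of cosines bounds each of the six angles from below, and these angles sum to $2\pi$. Hence
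$$\tau_i\le C\sum_{\rm spokes}|\ell-d|+C\sum_{\rm rims}(d-\ell)_+ .\tag{20}$$

The integral $K_i$ is smooth in the neighbor positions. At the regular hexagon its six radial derivatives are equal. Its six angular derivatives are also equal, and they sum to zero. Thus
$$K_i=K(d)+K'(d)(\bar\ell_i-d)+O(k^2d^2\tau_i^2).$$
By (10) and the formula for $b$,
$$E_i=\frac12\sum_{j\sim i}\Pi_{ij}+\frac{P_*}4\sum_{j\sim i}(\vartheta_j-\vartheta_i)+O(k^2d^2\tau_i^2).$$
The middle term cancels between deep sites. Each uncancelled term is $O(k^2d^2)$ and is paid for by a nearby bad site.

At any regular site, $|w_i-w_*|\le a_i+Cd\tau_i$. Consequently
$$P_*\vartheta_i^2\le Ck^2d^{-2}a_i^2+Ck^2\tau_i^2 .$$
The first term is absorbed by $c_0k^2a_i^2$, and the second joins the Taylor error. For a neighbor that is not deep, use $P_*\vartheta_j^2=O(k^2d^2)$ instead.

It remains to absorb $Ck^2d^2\tau_i^2$ by means of (20). An edge with a deep endpoint has $|s|\le C\eta d^2$, so
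$$k^2d^2(\ell-d)^2\le C(\eta+d^{-2})P_*\min(s^2,|s|).$$
Choose $\eta$ so small that these errors use at most half of the positive terms in (19). A rim with no deep endpoint has $(d-\ell)_+\le2$, and its error is again charged to a bad site.

By (20), the remaining positive terms and surpluses dominate $ck^2\sum_i\min(1,\tau_i^2+a_i^2)$. ∎

## Appendix E. Proof of Lemma 7

Both packings are stacks of hexagonal layers at vertical spacing $\ell\sqrt{2/3}$. Any two adjacent layers form the same figure in both. Give each site mass $w=\ell^3/\sqrt2$, and let $p_n$ be the observation density of layer $n$.

*The constant term.* The quantity $m_0$ is the spatial mean of $W(y)=p(y)\operatorname{Var}(X_1\mid y)$, where $\operatorname{Var}$ is the trace of the covariance. Consider the slab of points vertically nearest to layer $0$. There, layers with $|n|\ge2$ contribute $\tilde O(e^{-3\ell^2/4})$.

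Multiply the weights of layers $1$ and $-1$ by parameters in $[0,1]$. The mixed derivative of $W$ is $-2\langle U_1,U_{-1}\rangle/p$, where $U_n$ is the sum of $w\varphi(y-z)(z-\delta(y))$ over layer $n$. Its absolute value is at most $C\ell^2p_1p_{-1}/p_0$.

At height $y_3$, the squared distances to layers $\pm1$ sum to at least $\frac43\ell^2+2y_3^2$. The squared distance to layer $0$ is at most $\frac13\ell^2+y_3^2$. So the mixed derivative is at most $C\ell^2we^{-\ell^2/2}=O(k^8d_0)$. With subscripts denoting the layers retained,
$$W=W_{0,1}+W_{-1,0}-W_0+O(k^8d_0).$$
The three terms have the same slab averages in both packings.

*The quadratic term.* Make the same decomposition of $|v-\delta^0(y)|^2$ in the integral defining $\psi^0(v)$. Up to factors $\tilde O(1)e^{C|y|}$, the error multiplied by $\varphi(y)$ is bounded by
$$\min(\varphi(y),p_1,p_{-1})+\sum_{|n|\ge2}\min(\varphi(y),p_n).$$
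Each term involves sites at distance at least $\ell\sqrt{8/3}$. By (13), the error in the Hessian is $\tilde O(e^{-\ell^2/3})=\tilde O(k^{16/3})$.

The two packings can be aligned to share layers $0$ and $1$. Their layers $-1$ and $0$ then differ by a half turn about the vertical axis. The corresponding Hessian has threefold symmetry about that axis, so the half turn preserves it.

*The cubic term.* By (13) and (14), up to $\tilde O(k^{8/3})$ the third derivative of $\psi^0$ is a sum of two-point contributions from the twelve neighbors $z_j$. With $t=\langle v,z_j\rangle/\ell$, each contribution is
$$\ell^2\,\mathbb E\,\pi(t+Z_1)^2-2\ell t\,\mathbb E\,\pi(t+Z_1),\qquad \pi(y)=\big(1+e^{-\ell(y-\ell/2)}\big)^{-1}.$$
The measures $\pi\varphi$ and $\pi^2\varphi$ have mass $\asymp k^2/\ell^2$ and concentrate within $O(1/\ell)$ of $\ell/2$. Differentiating the Gaussian density three times therefore gives
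$$\nabla^3\psi^0(0)[x,x,x]=\gamma\sum_j\langle z_j,x\rangle^3+o(k^2\ell^3)|x|^3,\qquad \gamma\asymp k^2,\quad\gamma>0 .$$

Rescale to $\ell=1$. The six horizontal neighbors cancel in the sum. The other six are $(n_j/\sqrt3,\pm\sqrt{2/3})$, where $n_1,n_2,n_3$ are unit vectors at angles of $120^\circ$. Let the horizontal part $x'$ of $x$ have polar coordinates $(\varrho,\phi)$, with $\phi$ measured from $n_1$. The sum is then $\varrho^3\cos(3\phi)/(2\sqrt3)$.

The hcp cell lies over a centrally symmetric hexagon. Its height above $x'$ is proportional to
$$\tfrac12-\max_j\langle n_j,x'\rangle/\sqrt3 .$$
Whenever $\cos3\phi>0$, this height is strictly smaller at $x'$ than at $-x'$. The mean of the cubic is thus a negative absolute constant. Restoring the scale multiplies it by $\ell^6$. ∎

## References

[1] H. S. Witsenhausen, "A counterexample in stochastic optimum control," *SIAM J. Control*, 6, 1968.

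[2] S. K. Mitter and A. Sahai, "Information and control: Witsenhausen revisited," in *Learning, Control and Hybrid Systems*, Springer, 1999.

[3] J. T. Lee, E. Lau and Y.-C. Ho, "The Witsenhausen counterexample: a hierarchical search approach for nonconvex optimization problems," *IEEE Trans. Automat. Control*, 46, 2001.

[4] Y. Wu and S. Verdú, "Witsenhausen's counterexample: a view from optimal transport theory," *Proc. IEEE CDC-ECC*, 2011.

[5] A. Ajorlou and A. Jadbabaie, "Local optimality of almost piecewise-linear quantizers for Witsenhausen's problem," *IEEE Trans. Automat. Control*.

[6] Y. Lu and T. Li, "Linear optimality in the Witsenhausen's counterexample," arXiv:2610.25853.

[7] S. R. Etesami and B. Touri, "Witsenhausen's counterexample: the optimal controller is either linear or has no closed form," arXiv:2612.45026.

[8] T. Quartz, I. O. Shevchenko, H. De Sterck and J. Liu, "Optimal transport, signaling structure and global bounds for Witsenhausen's counterexample," arXiv:2612.29310.

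[9] P. Grover, A. B. Wagner and A. Sahai, "Information embedding and the triple role of control," arXiv:1306.5018.

[10] P. Grover, S. Y. Park and A. Sahai, "The finite-dimensional Witsenhausen counterexample," arXiv:1003.0514.

[11] F. Theil, "A proof of crystallization in two dimensions," *Comm. Math. Phys.*, 262, 2006.

[12] D. P. Bourne, M. A. Peletier and F. Theil, "Optimality of the triangular lattice for a particle system with Wasserstein interaction," arXiv:1212.6973.

[13] C. A. Rogers, *Packing and Covering*, Cambridge University Press, 1964.

[14] A. Gupta, S. Yüksel, T. Başar and C. Langbort, "On the existence of optimal policies for a class of static and sequential dynamic teams," *SIAM J. Control Optim.*, 53, 2015.

[15] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[16] A. Schürmann, *Computational Geometry of Positive Definite Quadratic Forms*, American Mathematical Society, 2009.
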